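# The q-Gaussian distributions are freely selfdecomposable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich, Belinschi, Bożejko and Lehner proved that the $q$-Gaussian law is freely infinitely divisible for $q\in[0,1]$. We prove that it is freely selfdecomposable for all these $q$. In fact $x^2$ times its free Lévy density is nonincreasing in $|x|$. For $0<q<1$ we determine the support and endpoint asymptotics of this density and show that the exponent $2$ is optimal. These results come from general criteria in terms of operator convex and operator monotone functions. The criteria also determine exactly which $q$-ultraspherical laws with $0<q<1$ are freely infinitely divisible, and show that all Student and all symmetric Meixner laws are.

## 1. Known and new results

We write FID for "freely infinitely divisible". A law $\mu$ is *freely selfdecomposable* (FSD) if for each $c\in(0,1)$ there is a law $\mu^{(c)}$ with $\mu=D_c\mu\boxplus\mu^{(c)}$, where $D_c$ is dilation by $c$. The FSD laws form a proper subclass of the FID laws [BNT].

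By [BV], $\mu$ is FID if and only if its Voiculescu transform $\phi_\mu$ extends to a holomorphic map $\mathbb C^+\to\mathbb C^-\cup\mathbb R$. In that case
$$\phi_\mu(\xi)=\ell_\mu+\int\frac{1+x\xi}{\xi-x}\,\rho_\mu(dx)$$
with $\ell_\mu$ real and $\rho_\mu$ a finite positive measure. Put $\sigma_\mu=(1+x^2)\rho_\mu$. The free Lévy measure is $\nu_\mu=x^{-2}\sigma_\mu$ on $\mathbb R\setminus\{0\}$. The law $\mu$ is FSD if and only if $|x|\nu_\mu$ has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$ [BNT].

**Definition.** Let $\mathcal S$ be the class of FID laws for which $x^2\nu_\mu$ has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$.

Thus $\mathcal S\subset\mathrm{FSD}\subset\mathrm{FID}$. All three classes are invariant under affine maps.

For $0\le q<1$ we scale the $q$-Gaussian law $\mu_q$ to $[-2,2]$, as in [ABBL]. Its density is
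$$f_q(x)=C_q\sqrt{4-x^2}\,\prod_{n\ge1}\big((1+q^n)^2-q^nx^2\big).\tag{1}$$
We let $\mu_1$ be the standard normal law.

### Previous results

- The normal law is FID (Belinschi, Bożejko, Lehner and Speicher [BBLS]), and so is $\mu_q$ for every $q\in[0,1]$ [ABBL]. For $q<0$ the fourth free cumulant is negative, so this range cannot be enlarged.
- The normal law is FSD (Hasebe, Sakuma and Thorbjørnsen [HST]). Hasebe and Ueda [HU] showed that it lies in $\mathcal S$, and proved analyticity and asymptotics for its free Lévy density.
- Beta and gamma laws with shape parameters at least $3/2$ are FID (Hasebe [H14], extending [AB]). The Student density proportional to $(1+x^2)^{-s}$ is FID for $s\in(\frac12,2]\cup\bigcup_{n\ge1}[2n+\frac14,2n+2]$ [H14].
- Bożejko and Hasebe [BH] proved that the densities proportional to $|\Gamma(t+ix)|^2$ with $0<t\le\frac12$, and to $\cosh^{-s}(\pi x)$ with $s=1,2$, are FID. They listed the remaining $t$ and $s$ as open problems.

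To my knowledge, free selfdecomposability of $\mu_q$ was not known for any $q\in(0,1)$.

### New results

Let $g(u)=\sum_{k\ge0}(-1)^kq^{k(k+1)/2}u^{2k+1}$.

**Theorem 1.**

**(a)** For every $q\in[0,1]$, $\mu_q\in\mathcal S$. In particular, $\mu_q$ is freely selfdecomposable.

**(b)** Let $0<q<1$. Then $g'$ has a smallest positive zero $d$, and $1<d<q^{-1/2}$. Put $r=1/g(d)$. Then $\sigma_{\mu_q}=p(x)\,dx$, where $p$ is even, vanishes on $[r,\infty)$, and is real analytic with $p'<0$ on $(0,r)$. Moreover, for some $C>0$,
$$p(x)\sim C\sqrt{r-x}\quad(x\uparrow r),\qquad p(x)\sim\frac1\pi\exp\sqrt{\tfrac12\log\tfrac1q\,\log\tfrac1x}\quad(x\downarrow0).$$

**(c)** For $0<q<1$, part (a) is optimal in two senses. The measure $x^s\nu_{\mu_q}$ has a nonincreasing density on $(0,\infty)$ if and only if $s\le2$. None of the cofactors $\mu_q^{(c)}$ is FSD.

The class $\mathcal S$ is closed under $\boxplus$ and under $\boxplus$-powers, and FSD laws are unimodal [HT]. Hence every free convolution of dilations of laws $\mu_{q_i}^{\boxplus t_i}$, with $q_i\in[0,1]$ and $t_i>0$, is unimodal.

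Part (a) is a case of the next theorem. For an open interval $I$, possibly unbounded, let $\omega_I(x)$ be the product of $|x-e|^{1/2}$ over the finite endpoints $e$ of $I$.

**Theorem 2.** Let $\mu$ be a probability measure on $I$ with density $f$.

**(A)** If $f=\omega_Ie^{-V}$ with $V$ operator convex on $I$, then $\mu$ is FID.

**(B)** If $f=\omega_Ie^{-V}$ with $V'$ operator monotone on $I$, then $\mu\in\mathcal S$.

**(C)** Let $I=(-b,b)$ with $0<b\le\infty$, and let $y>0$. If $f(x)=\omega_I(x)(x^2+y^2)^{-1/2}e^{-W(x^2)}$ with $W$ operator monotone on $(-y^2,b^2)$, then $\mu$ is FID.

The exponent $1/2$ in $\omega_I$ cannot be lowered in (A) or (B), because gamma laws with shape in $(4/3,3/2)$ are not FID [H14].

Each family in the next corollary lives on $[-2,2]$ and reduces to $\mu_q$ when its extra parameters vanish. See [KLS, Ch. 14] for the weights and recurrences. Put $h(x;\alpha)=\prod_{n\ge0}(1-\alpha q^nx+\alpha^2q^{2n})$.

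**Corollary 3.** Let $0<q<1$.

1. The Askey–Wilson law, with density proportional to $f_q(x)/\prod_{i=1}^4h(x;a_i)$, is FID if $a_1,-a_2\in[0,\sqrt q]$ and $a_3,-a_4\in[0,q]$.
2. For $-1<\beta<1$, the $q$-ultraspherical law, with density proportional to $f_q(x)/\prod_{n\ge0}((1+\beta q^n)^2-\beta q^nx^2)$, is FID **if and only if** $\beta\le q$.
3. The type B Gaussian law of [BEH], with density proportional to $f_q(x)/\prod_{n\ge0}((1+\alpha q^{2n})^2-\alpha q^{2n}x^2)$, is FID for $-1<\alpha\le q$.

**Corollary 4.** Beta laws with both parameters at least $3/2$, and gamma laws with shape at least $3/2$, are FSD. The densities proportional to
$$(1+x^2)^{-s}\ \ (s>\tfrac12),\qquad|\Gamma(t+ix)|^2\ \ (t>0),\qquad\cosh^{-s}(\pi x)\ \ (s\ge\tfrac12)$$
are FID.

This covers all Student laws. It also settles the symmetric case of problem (a) of [BH], and problem (b) of [BH] for $s\ge\frac12$.

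### Method

Proving FID by inverting a continuation of the Cauchy transform goes back to [BBLS] and was formalized in [AH]. Hasebe [H14, H16] used the continuation formula (2) below, and the fact that places where $\operatorname{Re}f\le0$ act as a barrier. First-order differential equations for particular Cauchy transforms are used in [BBLS, H14, HST, HU].

We add two ingredients. We take the level set $|\arg f|=\pi/2$ as the barrier and count preimages near $\infty$, which avoids locating critical points. We also find a sign property of the differential equation that holds for any number of real zeros of $f$.

## 2. Reduction to model densities

If FID laws $\mu_n$ converge weakly to $\mu$, then $\mu$ is FID, $\ell_{\mu_n}\to\ell_\mu$, and $\rho_{\mu_n}\to\rho_\mu$ weakly (see [BNT], in particular Theorem 3.8). Hence $\phi_{\mu_n}\to\phi_\mu$ on $\mathbb C^+$.

A Radon measure $\sigma$ on $(0,\infty)$ has a nonincreasing density if and only if $\int\psi'\,d\sigma\ge0$ for all nonnegative $\psi\in C_c^\infty(0,\infty)$. The negative half-line is analogous. So $\mathcal S$ is also weakly closed.

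We use two types of probability densities on a bounded interval $I=(a,b)$. All sums and products in them are finite, and all parameters are real.

**Type I.**
$$f(x)=C\exp\Big(-cx^2-c'x-\sum_k\frac{m_k}{|x-s_k|}\Big)\prod_j|x-t_j|^{\gamma_j}.$$
Here $c,m_k,\gamma_j>0$, $s_k\notin[a,b]$ and $t_j\notin(a,b)$. Both $a$ and $b$ occur among the $t_j$, with exponents $\gamma_a,\gamma_b>\frac12$. If the sum over $k$ is empty, we say that $f$ has **type I₀**.

**Type II.** Here $a=-b$ and
$$f(x)=C\Big(\frac{b^2-x^2}{y^2+x^2}\Big)^{\gamma}\exp\Big(-\sum_k\frac{m_k}{s_k-x^2}\Big),$$
with $\gamma>\frac12$, $y>0$, $m_k>0$ and $s_k\notin[-y^2,b^2]$.

**Lemma 5.** The laws in Theorem 2 (A), (B), (C) are weak limits of laws of type I, I₀, II respectively.

*Proof.* We use the following representations [Bh, Corollary V.4.5 and Theorem V.4.6]. An operator monotone function on $(-1,1)$ is a constant plus $\int\frac{x}{1-\lambda x}\Pi(d\lambda)$. An operator convex function on $(-1,1)$ is an affine function plus $\int\frac{x^2}{1-\lambda x}\Pi(d\lambda)$. In both cases $\Pi$ is a finite positive measure on $[-1,1]$.

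Approximating $\Pi$ weakly by finitely supported measures gives locally uniform approximation on $(-1,1)$. We may choose the approximating measures to have an atom at $0$, or to have none.

*Cases (A) and (B).* In both cases $V$ is convex. It is therefore bounded below on bounded sets, and integrability of $f$ forces it to grow at least linearly at any infinite end of $I$. So $(1+|x|)e^{-V}$ is integrable on $I$.

Take bounded intervals $I_n\uparrow I$ with $\overline{I_n}\subset I$, and fix $x_0\in I_1$. The functions $1_{I_n}\omega_{I_n}/\omega_{I_n}(x_0)$ converge to $\omega_I/\omega_I(x_0)$ and are bounded by a fixed multiple of $1+|x|$. By dominated convergence and an affine change of variable, we may assume that $\overline I\subset(-1,1)$ and that the hypothesis on $V$ holds on $(-1,1)$. We may then assume that $\Pi$ is finitely supported with an atom at $0$. This atom gives the term $cx^2$.

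For $\lambda\ne0$, modulo affine functions,
$$\frac{x^2}{1-\lambda x}\equiv\frac{|\lambda|^{-3}}{|x-1/\lambda|},\qquad\int_0^x\frac{u\,du}{1-\lambda u}\equiv-\lambda^{-2}\log|x-1/\lambda|.$$
Replacing the exponent $\frac12$ in $\omega_I$ by $\frac12+\varepsilon$ now gives type I in case (A) and type I₀ in case (B).

*Case (C).* Take finite $b_n\uparrow b$ and $y_n\uparrow y$, with $b_n<b$ and $0<y_n<y$. The functions $(1-x^2/b_n^2)_+^{1/2}(x^2+y_n^2)^{-1/2}e^{-W(x^2)}$ converge to a multiple of $f$ and are dominated by a multiple of $f$. So we may assume that $b<\infty$ and that $W$ is operator monotone on a bounded open interval containing $[-y^2,b^2]$.

For $\lambda\neq0$ we have $\frac{u}{1-\lambda u}=-\frac1\lambda+\frac{\lambda^{-2}}{1/\lambda-u}$. Hence $W$ is a uniform limit on $[-y^2,b^2]$ of functions $\text{const}+\sum_k m_k/(s_k-u)$ of the required kind. Finally, replace both exponents $\frac12$ by $\frac12+\varepsilon$. ∎

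## 3. Free infinite divisibility: Theorem 2 (A) and (C)

Let $\mu$ have a density $f$ of type I or II. Write $G_\mu(z)=\int\frac{f(x)}{z-x}dx$ for $z\notin I$, and set $G_\mu(\infty)=0$. Extended by zero, $f$ is Hölder continuous on $\mathbb R$. So $G_\mu$ extends continuously from each half-plane to its closure. Put
$$A=G_\mu(a)<0<B=G_\mu(b).$$
The function $G_\mu$ maps $(-\infty,a)$ onto $(A,0)$ and $(b,\infty)$ onto $(0,B)$, with negative derivative.

Define a domain $\Lambda$ and a point $\zeta$ of the Riemann sphere by
$$\Lambda=\mathbb C^-,\ \ \zeta=\infty\quad\text{(type I)};\qquad\Lambda=\mathbb C^-\setminus\{-it:t\ge y\},\ \ \zeta=-iy\quad\text{(type II)}.$$
The real function $\log f$ continues holomorphically from $I$ to $\Lambda$, and $f(z)\to0$ as $z\to a$ or $z\to b$. By the Plemelj formula, $G_\mu|_{\mathbb C^+}$ continues to a holomorphic function $G$ on $\mathbb C^+\cup I\cup\Lambda$, with
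$$G(z)=G_\mu(z)-2\pi if(z),\qquad z\in\Lambda.\tag{2}$$
Since $\operatorname{Im}G_\mu>0$ on $\mathbb C^-$,
$$z\in\Lambda,\quad\operatorname{Im}G(z)\le0\quad\Longrightarrow\quad\operatorname{Re}f(z)>0.\tag{3}$$
Put
$$\theta=\operatorname{Im}\log f,\qquad D=\{z\in\Lambda:|\theta(z)|<\pi/2\}.$$
Below, Log and Arg are principal branches.

**Lemma 6.**

(i) The closure of $D$ in the sphere is contained in $\Lambda\cup[a,b]\cup\{\zeta\}$.

(ii) As $z\to\zeta$ in $D$, $f(z)\to\infty$. There is an open neighbourhood $N$ of $\zeta$ such that on $D\cap N$ we have $|G_\mu|<2\pi|f|$ and the function
$$L=\log f+\operatorname{Log}\Big(1+\frac{iG_\mu}{2\pi f}\Big)$$
is injective.

*Proof.* We use the Noshiro–Warschawski criterion: a holomorphic function on a convex domain is injective if its derivative takes values in an open half-plane not containing $0$. This follows by integrating along segments.

*Type I.* Write $z=x-i\eta$ with $\eta>0$. Then $\theta=(2cx+c')\eta+\theta_+-\theta_-$, where
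$$\theta_+=\sum_{t_j\ge b}\gamma_j\operatorname{Arg}(t_j-z)+\sum_{s_k>b}\frac{m_k\eta}{|z-s_k|^2},\qquad\theta_-=\sum_{t_j\le a}\gamma_j|\operatorname{Arg}(z-t_j)|+\sum_{s_k<a}\frac{m_k\eta}{|z-s_k|^2}.$$
All summands are nonnegative. For $x>b$ we have $\theta_-\le C_1\eta$ with a constant $C_1$, and $\operatorname{Arg}(b-z)\ge\pi-\eta/(x-b)$. Therefore
$$\theta(z)\ge\pi\gamma_b+\Big(2cx+c'-C_1-\frac{\gamma_b}{x-b}\Big)\eta\qquad(x>b).$$
Since $\gamma_b>\frac12$ and $c>0$, the set $D$ does not accumulate on $(b,\infty)$, and $x$ is bounded above on $D$. The side $x<a$ is symmetric. This proves (i) and shows that $D\subset\{|x|<M\}$ for some $M$.

Consider the half-strip $\{|x|<M,\ \eta>T\}$ with $T$ large. On it, $\log|f|=c\eta^2+O(\eta)$ and $(\log f)'=-2cz+O(1)$. Thus $f\to\infty$ as $\eta\to\infty$, and both $G_\mu/f$ and its derivative tend to $0$. It follows that $\operatorname{Im}L'=2c\eta+O(1)>0$. So $L$ is injective on the half-strip, which proves (ii).

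*Type II.* Put $Q(z)=(b^2-z^2)/(y^2+z^2)$. On $\Lambda$ the function $Q$ omits $(-\infty,0]$, and
$$\log f=\log C+\gamma\operatorname{Log}Q-\sum_k\frac{m_k}{s_k-z^2}.$$
The imaginary part of each nonconstant term has the sign of $\operatorname{Re}z$. Hence $|\theta|\ge\gamma|\operatorname{Arg}Q|$.

At every boundary point of $\Lambda$ in the sphere outside $[-b,b]\cup\{-iy\}$, the function $Q$ has a finite negative value. So $\liminf|\theta|\ge\gamma\pi>\pi/2$ there, which proves (i).

Near $\zeta$, parametrize $\Lambda$ by $y-iz=e^v$, with $\operatorname{Re}v<-T$ and $|\operatorname{Im}v|<\pi$. There are functions $H,H_1$, holomorphic near $0$, such that
$$\log f=-\gamma v+H(e^v),\qquad L=-\gamma v+H(e^v)+\operatorname{Log}\big(1+e^{\gamma v}H_1(e^v)\big).$$
Thus $f\to\infty$ and $dL/dv\to-\gamma$ uniformly as $\operatorname{Re}v\to-\infty$. For $T$ large, $L$ is injective on this half-strip, which proves (ii). ∎

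**Proposition 7.** Let $\Omega=\{z\in\mathbb C^+\cup I\cup D:\operatorname{Im}G(z)<0\}$. Then $G:\Omega\to\mathbb C^-$ is biholomorphic and $\mu$ is FID. The inverse map is $K(w)=\phi_\mu(1/w)+1/w$.

*Proof.* The set $\Omega$ is open because $\theta=0$ on $I$. It contains $\mathbb C^+\cup I$ because $\operatorname{Im}G=-\pi f<0$ on $I$.

*Step 1: boundary behaviour.* Suppose that $z_n\in\Omega$ converges in the sphere to $z_*\notin\Omega$. We claim that, along a subsequence, one of the following holds:

- **(α)** $z_*\in(\mathbb R\setminus I)\cup\{\infty\}$ and $G(z_n)\to G_\mu(z_*)\in[A,B]$;
- **(β)** $z_*\in D$ and $G(z_n)\to G(z_*)\in\mathbb R$;
- **(γ)** $z_n\in D$, $z_*=\zeta$ and $G(z_n)\to\infty$.

If infinitely many $z_n$ lie in $\mathbb C^+\cup I$, we get (α). Otherwise we may assume that all $z_n$ lie in $D$. By Lemma 6(i), $z_*\in\{a,b,\zeta\}\cup\Lambda$.

If $z_*\in\{a,b\}$, then (2) gives (α). If $z_*=\zeta$, then (2) and Lemma 6(ii) give (γ). If $z_*\in\Lambda$, then $|\theta(z_*)|\le\pi/2$ and $\operatorname{Im}G(z_*)\le0$. By (3), $z_*\in D$. Since $z_*\notin\Omega$, we get (β).

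*Step 2: the degree is one.* By Step 1, $G:\Omega\to\mathbb C^-$ is proper. Hence the number of preimages of $w\in\mathbb C^-$, counted with multiplicity, is finite, positive and independent of $w$. This does not require $\Omega$ to be connected.

Take $w=-iR$ with $R$ large. By Step 1, all preimages of $w$ lie in $D\cap N$. On that set $iG=2\pi e^L$ and $|\operatorname{Im}L|<\pi$. So every preimage solves $L(z)=\log(R/2\pi)$. As $L$ is injective, there is at most one solution, and it is simple. Thus $G:\Omega\to\mathbb C^-$ is biholomorphic. Call its inverse $K$.

*Step 3: conclusion.* Since $\mathbb C^+\subset\Omega$, the function $K(1/\xi)-\xi$ extends $\phi_\mu$ to $\mathbb C^+$. Let $\xi\in\mathbb C^+$ and $z=K(1/\xi)$. If $\operatorname{Im}z\le0$, then $\operatorname{Im}(z-\xi)<0$. If $\operatorname{Im}z>0$, then $\operatorname{Im}\xi=\operatorname{Im}(1/G_\mu(z))\ge\operatorname{Im}z$. In both cases $\operatorname{Im}\phi_\mu(\xi)\le0$, so $\mu$ is FID. ∎

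Lemma 5 and weak closedness now prove Theorem 2 (A) and (C).

## 4. Monotonicity: Theorem 2 (B)

For any FID law, put $K(w)=\phi_\mu(1/w)+1/w$ on $\mathbb C^-$. We have
$$-\operatorname{Im}\phi_\mu(s+i\delta)=\int\frac{\delta}{(s-x)^2+\delta^2}\,\sigma_\mu(dx).\tag{4}$$
Suppose that $K$ extends continuously to a real interval around $w_0\ne0$. By Stieltjes inversion, $\sigma_\mu$ then has near $1/w_0$ the density
$$p(x)=-\tfrac1\pi\operatorname{Im}K(1/x).\tag{5}$$

In this section $f$ either has type I₀ or equals $f_q$ with $0<q<1$. In both cases
$$\frac{f'(x)}{f(x)}=-2cx-c'+\sum_j\frac{\gamma_j}{x-t_j},\qquad c\ge0,\quad\gamma_j>0,\quad t_j\notin I.$$
For $f_q$ we have $c=c'=0$. Its points $t_j$ are $\pm2$, with exponent $\frac12$, and $\pm\tau_n$ for $n\ge1$, with exponent $1$, where $\tau_n=q^{n/2}+q^{-n/2}$. The series then converges geometrically. We define $A$, $B$, $G$ and $\theta$ for $f_q$ as in Section 3, with $\Lambda=\mathbb C^-$.

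The density $f$ is absolutely continuous and vanishes at $a$ and $b$. Hence $G'(z)=\int\frac{f'(x)}{z-x}dx$ on $\mathbb C^+$. Using
$$\frac{x}{z-x}=\frac z{z-x}-1,\qquad\frac1{(x-t)(z-x)}=\frac1{z-t}\Big(\frac1{z-x}-\frac1{t-x}\Big),$$
we obtain
$$G'(z)=2c-(2cz+c')G(z)+\sum_j\gamma_j\frac{G(z)-G_\mu(t_j)}{z-t_j}.\tag{6}$$
By the identity theorem, (6) holds on $\mathbb C^+\cup I\cup\mathbb C^-$.

**Lemma 8.** Suppose that $\mu$ is FID and that $G(K(w))=w$ whenever $K(w)\in\mathbb C^-$. Let $w_0\in\mathbb R\setminus[A,B]$. Suppose that $K(w_n)\to z_0\in\mathbb C^-$ for some sequence $w_n\to w_0$ in $\mathbb C^-$. Then $\sigma_\mu$ has a real analytic density $p$ near $x_0=1/w_0$, and $x_0p'(x_0)<0$.

*Proof.* We have $G(z_0)=w_0$. Since $G_\mu(t_j)\in[A,B]$ and $A<0<B$, each number $1-G_\mu(t_j)/w_0$ is positive. Divide (6) by $w_0$ and take imaginary parts:
$$\operatorname{Im}\frac{G'(z_0)}{w_0}=|\operatorname{Im}z_0|\Big(2c+\sum_j\gamma_j\frac{1-G_\mu(t_j)/w_0}{|z_0-t_j|^2}\Big)>0.\tag{7}$$
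In particular $G'(z_0)\ne0$. So $G$ has a local inverse, defined on a disc about $w_0$, that sends $w_0$ to $z_0$. For large $n$ this inverse agrees with $K$ near $w_n$, hence on the whole lower half of the disc. Thus $K$ extends holomorphically across $w_0$. By (5) and (7),
$$x_0p'(x_0)=\frac1\pi\operatorname{Im}\big(w_0K'(w_0)\big)=\frac1\pi\operatorname{Im}\frac{w_0}{G'(z_0)}<0.\qquad∎$$

*Proof of Theorem 2 (B).* By Lemma 5 and weak closedness of $\mathcal S$, we may assume that $f$ has type I₀. Proposition 7 then applies. We examine each real $w_0\ne0$.

If $w_0\notin[A,B]$, take $w_n\to w_0$ in $\mathbb C^-$ such that $K(w_n)$ converges in the sphere. The limit is not in $\Omega$, and only alternative (β) is possible. By Lemma 8, $\sigma_\mu$ has an increasing density on $(1/A,0)$ and a decreasing density on $(0,1/B)$.

If $w_0\in(A,B)$, then $w_0=G_\mu(t)$ for some real $t\notin[a,b]$, and $G_\mu'(t)<0$. The local inverse of $G_\mu$ at $t$ is real on the real axis and maps the lower side into $\mathbb C^+$. So it extends $K$. By (5), $\sigma_\mu$ vanishes outside $[1/A,1/B]$.

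If $w_0\in\{A,B\}$, then $K$ is bounded near $w_0$. Indeed, by (α)–(γ), $K(w_n)\to\infty$ forces a subsequence of $w_n$ to tend to $0$ or $\infty$. By (4), $\sigma_\mu$ has no atom at $1/A$ or $1/B$.

These three statements together give $\mu\in\mathcal S$. ∎

## 5. Proof of Theorem 1

### Part (a)

For $0<q<1$, formula (1) gives $f_q=\omega_{(-2,2)}e^{-V}$ with
$$V'(x)=\sum_{n\ge1}\Big(\frac1{\tau_n-x}+\frac1{-\tau_n-x}\Big),\qquad\tau_n>2.$$
The function $1/(t-x)$ is operator monotone on any interval not containing $t$. So $V'$ is operator monotone on $(-2,2)$. For $q=0$, $V$ is constant. For $q=1$, $I=\mathbb R$ and $V'(x)=x$. Theorem 2 (B) applies in every case.

### Part (b)

Fix $0<q<1$, and write $\mu=\mu_q$ and $\sigma=\sigma_\mu$. The measure $\sigma$ is symmetric. By (a), it has a nonincreasing density $p$ on $(0,\infty)$.

We use the formula $G_\mu(u+1/u)=g(u)$ for $0<|u|<1$ [ABBL, Section 2]. It gives $B=-A=g(1)$. The identity theorem gives $K(G_\mu(z))=z$ on $\mathbb C^+$, and then
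$$K(g(u))=u+1/u\qquad(u\in X),\tag{8}$$
where $X$ is the component of $g^{-1}(\mathbb C^-)$ that contains the lower half of the unit disc.

**Step 1: the critical point.** We have $g'(0)=1$, and $g'(u)=(1-u^{-2})G_\mu'(u+1/u)>0$ for $0<u<1$. Also $g'(1)>0$, because $-\operatorname{Im}g(e^{-is})=\pi f_q(2\cos s)$ is asymptotic to a positive multiple of $s$ as $s\downarrow0$.

In the series for $g(q^{-1/2})$ the first two terms cancel. Shifting the index by two gives
$$g(q^{-1/2})=g(q^{1/2})<g(1).$$
Hence $d$ exists and $1<d<q^{-1/2}$. Put $w_*=g(d)>B$ and $z_*=d+1/d\in(2,\tau_1)$.

Define $\widehat G$ near $z_*$ by $\widehat G(u+1/u)=g(u)$ for $u$ near $d$. Written in the variable $u$, equation (6) is an identity between meromorphic functions on $\mathbb C\setminus\{0\}$. So $\widehat G$ satisfies (6). Differentiating it and using $\widehat G'(z_*)=0$, we get
$$\widehat G''(z_*)=-\sum_j\gamma_j\frac{w_*-G_\mu(t_j)}{(z_*-t_j)^2}<0.\tag{9}$$

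**Step 2: the support and the edge.** Since $g'>0$ on $(0,d)$, the points just below this interval belong to $X$. By (8), $K$ extends holomorphically across $(0,w_*)$ with real values. Thus $\sigma((r,\infty))=0$.

By (9), we can write $w_*-\widehat G=\chi^2$ near $z_*$, with $\chi$ real analytic, $\chi(z_*)=0$ and $\chi'(z_*)<0$. By (8),
$$K(w)=\chi^{-1}\big(\sqrt{w_*-w}\big)$$
for real $w$ slightly below $w_*$. By the identity theorem, this also holds for $w\in\mathbb C^-$ near $w_*$, with the principal root.

For real $s$, the function $-\operatorname{Im}\chi^{-1}(is)$ is odd and analytic, with positive derivative at $0$. So (5) shows that $\sigma$ has no atom at $r$ and that
$$p(x)=\sqrt{r-x}\;E(x)\qquad(x<r,\ x\text{ near }r),\tag{10}$$
where $E$ is analytic at $r$ and $E(r)>0$. By monotonicity, $p>0$ on $(0,r)$.

**Step 3: analyticity and strict decrease.** Approximate $f_q$ by the type I₀ densities proportional to
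$$e^{-x^2/n}(4-x^2)^{1/2+1/n}\prod_{k\le n}(1-x^2/\tau_k^2).$$
The corresponding $K_n$ converge to $K$ pointwise on $\mathbb C^-$. The corresponding $G_n$ and $\theta_n$ converge to $G$ and $\theta$ locally uniformly on $\mathbb C^-$. Passing to the limit in Proposition 7 gives
$$K(w)\in\mathbb C^-\quad\Longrightarrow\quad G(K(w))=w\ \text{ and }\ |\theta(K(w))|\le\pi/2.\tag{11}$$

Let $w_0>w_*$. Near $1/w_0$, the density $p$ lies between two positive constants. By (4), so does $-\operatorname{Im}K(w)$ for $w\in\mathbb C^-$ near $w_0$.

Next,
$$\theta(z)=\tfrac12\operatorname{Arg}(4-z^2)+\sum_{n\ge1}\operatorname{Arg}(\tau_n^2-z^2),$$
and all terms have the sign of $\operatorname{Re}z$. So $|\theta(z)|\ge|\operatorname{Arg}(\tau_1^2-z^2)|$. The right side tends to $\pi$ as $|\operatorname{Re}z|\to\infty$ with $\operatorname{Im}z$ bounded.

By (11), $K(w)$ therefore stays in a compact subset of $\mathbb C^-$ as $w\to w_0$. Lemma 8 shows that $p$ is real analytic with $p'<0$ on $(0,r)$.

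**Step 4: the origin.** Put
$$P(\delta)=-\operatorname{Im}\phi_\mu(i\delta),\qquad v(y)=\sum_{k\ge0}q^{k(k+1)/2}y^{2k+1}.$$
Since $g(-iy)=-iv(y)$, the negative imaginary axis lies in $X$. By (8),
$$P(\delta)=y-1/y+\delta\qquad\text{when }\delta=1/v(y).$$
With $q=e^{-\varepsilon}$ and $y=e^s$, completing the square gives
$$v(y)=e^{\varepsilon/8+2s^2/\varepsilon}\sum_{k\ge0}\exp\Big(-\frac\varepsilon2\Big(k+\frac12-\frac{2s}\varepsilon\Big)^2\Big).$$
For $s\ge0$ the sum lies between two positive constants. Thus $\log(1/\delta)=2s^2/\varepsilon+O(1)$, and so $s=\sqrt{\frac\varepsilon2\log\frac1\delta}+o(1)$. Hence
$$P(\delta)\sim\exp\sqrt{\tfrac\varepsilon2\log\tfrac1\delta}\qquad(\delta\downarrow0).\tag{12}$$
In particular $\sigma(\{0\})\le\delta P(\delta)\to0$, so $\sigma=p(x)\,dx$. Also $P(2\delta)/P(\delta)\to1$.

By (4) and Tonelli's theorem,
$$P(\delta)=\int_0^r2\arctan(x/\delta)\,|p'(x)|\,dx.$$
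There is a constant $C_2$ such that
$$\big|2\arctan t-\pi1_{\{t>1\}}\big|\le2C_2\big(\arctan t-\arctan(t/2)\big)\qquad(t>0),$$
because both sides are comparable to $\min(t,1/t)$. Integrating against $|p'(x)|\,dx$ with $t=x/\delta$ gives
$$|P(\delta)-\pi p(\delta)|\le C_2\big(P(\delta)-P(2\delta)\big)=o(P(\delta)).$$
Together with (12), this completes (b).

### Part (c)

The density of $x^s\nu_\mu$ on $(0,\infty)$ is $x^{s-2}p(x)$. For $s\le2$ it is nonincreasing. For $s>2$ it is positive on $(0,r)$ and tends to $0$ at the origin by (b), so it is not nonincreasing.

Suppose that the cofactor $\mu^{(c)}$ is FSD. Its free Lévy measure is $\nu_\mu-\nu_{D_c\mu}$, so the function $\big(p(x)-c\,p(x/c)\big)/x$ is nonincreasing on $(0,\infty)$. But $p$ is analytic at $cr$. By (10), the derivative of this function therefore tends to $+\infty$ as $x\uparrow cr$, a contradiction. ∎

## 6. Proofs of the corollaries

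We first record a case of Theorem 2 (C). Suppose that a probability density on $I=(-b,b)$ is given by convergent products
$$C\,\omega_I(x)\prod_j\Big(1-\frac{x^2}{t_j^2}\Big)\prod_{k\ge0}\Big(1+\frac{x^2}{y_k^2}\Big)^{-\delta_k},\tag{13}$$
where $t_j\ge b$, $y_k\ge y_0>0$, $\delta_k\ge0$ and $\delta_0\ge\frac12$. The first product may be empty. Then the density is FID. Indeed, take $y=y_0$ and, up to an additive constant,
$$W(u)=(\delta_0-\tfrac12)\log\Big(1+\frac u{y_0^2}\Big)+\sum_{k\ge1}\delta_k\log\Big(1+\frac u{y_k^2}\Big)-\sum_j\log\Big(1-\frac u{t_j^2}\Big).$$
Every term is operator monotone on $(-y_0^2,b^2)$.

*Proof of Corollary 3.* By (1),
$$f_q(x)=C_q\sqrt{4-x^2}\;h(x;\sqrt q)\,h(x;-\sqrt q)\,h(x;q)\,h(x;-q).$$
Pair these four factors with $h(x;a_1),\dots,h(x;a_4)$, in this order. The Askey–Wilson density then becomes a multiple of $\sqrt{4-x^2}$ times a convergent product of ratios
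$$\frac{1\mp\lambda'x+\lambda'^2}{1\mp\lambda x+\lambda^2},\qquad0\le\lambda\le\lambda'<1,\quad\lambda'>0.$$
Up to an additive constant, minus the logarithm of such a ratio is
$$\int_{\lambda'+1/\lambda'}^{\lambda+1/\lambda}\Big(\frac1{t\mp x}-\frac1t\Big)dt,$$
with upper limit $\infty$ if $\lambda=0$. The integrand is operator convex in $x\in(-2,2)$, because $t>2$. So Theorem 2 (A) proves part 1.

The parameters $(\sqrt\beta,-\sqrt\beta,\sqrt{\beta q},-\sqrt{\beta q})$ give part 2 for $0\le\beta\le q$. The parameters $(\sqrt\alpha,-\sqrt\alpha,0,0)$ give part 3 for $0\le\alpha\le q$. For $-1<\beta<0$ and for $-1<\alpha<0$, the densities have the form (13) with all $\delta_k=1$, so they are FID.

It remains to exclude $\beta>q$. The $q$-ultraspherical law is symmetric, and its monic recurrence coefficients are [KLS, §14.10.1]
$$J_n=\frac{(1-q^n)(1-\beta^2q^{n-1})}{(1-\beta q^{n-1})(1-\beta q^n)}.$$
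Its second and fourth moments are $J_1$ and $J_1(J_1+J_2)$. Its fourth free cumulant is therefore
$$\kappa_4=J_1(J_2-J_1)=J_1\,\frac{(1-q)(1+\beta q)(q-\beta)}{(1-\beta q)(1-\beta q^2)}.$$
This is negative for $\beta>q$, whereas a compactly supported FID law has $\kappa_4=\int x^2\,d\sigma_\mu\ge0$. ∎

*Proof of Corollary 4.* For the beta law with parameters $s,t$, and for the gamma law with shape $s$, we have respectively
$$V'(x)=-\frac{s-3/2}{x}+\frac{t-3/2}{1-x},\qquad V'(x)=1-\frac{s-3/2}{x}.$$
For $s,t\ge3/2$ these are operator monotone on $(0,1)$ and $(0,\infty)$ respectively. So Theorem 2 (B) applies.

The other three densities have the form (13) with $I=\mathbb R$. This is immediate for the Student density. For the remaining two it follows from
$$|\Gamma(t+ix)|^2=\Gamma(t)^2\prod_{k\ge0}\Big(1+\frac{x^2}{(t+k)^2}\Big)^{-1},\qquad\cosh\pi x=\prod_{k\ge0}\Big(1+\frac{x^2}{(k+\frac12)^2}\Big).\qquad∎$$
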